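\documentclass[11pt,parskip=half]{scrartcl}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz-cd}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{examples}[theorem]{Examples}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newlist{tfae}{enumerate}{1}
\setlist[tfae,1]{label=(\roman*)}
\setlist[enumerate,1]{label=(\arabic*)}

\newcommand{\Set}{\mathsf{Set}}
\newcommand{\Top}{\mathsf{Top}}
\newcommand{\Ord}{\mathsf{Ord}}
\newcommand{\Cat}{\mathsf{Cat}}
\newcommand{\Aff}{\mathsf{Aff}}
\newcommand{\RS}{\mathsf{RS}}
\newcommand{\Alg}{\mathsf{Alg}}
\newcommand{\Desc}{\mathsf{Desc}}
\newcommand{\Fam}{\mathsf{Fam}}
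\newcommand{\LaxComma}[2]{#1{\,\Downarrow\,}#2}
\newcommand{\TopX}{\LaxComma{\Top}{X}}
\newcommand{\CatX}{\LaxComma{\Cat}{X}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fu}{\mathfrak{u}}
\DeclareMathOperator{\Spec}{Spec}

\title{Lax comma categories and descent for ringed spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  We characterise the effective descent morphisms of ringed spaces, by a condition which combines the Reiterman--Tholen criterion for continuous maps with the purity criterion of Olivier and Joyal--Tierney for commutative rings. The same condition describes the morphisms along which all sheaves of modules descend universally. The proof rests on a characterisation of effective descent in the lax comma category \(\TopX\), for \(X\) the dual of any locally finitely presentable category. We also characterise effective descent in \(\CatX\), for every category \(X\) with pullbacks.
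\end{abstract}

\section*{Introduction}

Descent in the lax comma categories \(\LaxComma{\Ord}{X}\), \(\CatX\) and \(\TopX\) has been studied in \cite{CN23,CJ25,CP25}, in \cite{CNP24} and in \cite{CHP26}, respectively. The characterisations found there concern a base \(X\) which is an ordered set, or a space regarded through its natural order. The lax triangle defining a morphism is then an inequality. When \(X\) is a category the triangle is filled by an additional datum, and for such bases \cite{CNP24} gives necessary conditions for effective descent, but no characterisation.

A very familiar category is of this second kind. A sheaf of commutative rings on a space may be viewed as a continuous family of objects of \(\Aff\), the dual of the category of commutative rings. A morphism of \emph{ringed spaces} is a continuous map \(f\colon A\to B\) together with a homomorphism \(f^{-1}\cO_B\to\cO_A\), that is, a lax triangle
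\[
  \begin{tikzcd}
    A \ar{rr}{f}[swap, inner sep=1em]{\Rightarrow}\ar{dr}[swap]{\cO_A}
    && B\ar{dl}{\cO_B}\\
    & \Aff
  \end{tikzcd}
\]
The category \(\RS=\LaxComma{\Top}{\Aff}\) of ringed spaces contains \(\Top\), by taking zero sheaves, and \(\Aff\), by taking one-point spaces. Effective descent in each of these two categories is described by a classical theorem. By Reiterman and Tholen \cite{RT94}, a continuous map is effective for descent exactly when it lifts the 2-chains \(b_{ij}\leadsto b_i\leadsto b\) of ultrafilter convergence. By Olivier \cite{Oli70} and Joyal and Tierney \cite{JT84}, a ring homomorphism is effective for descent exactly when it is \emph{pure}, that is, universally injective; proofs are in \cite{Mes00,AF22}, and \cite{Mes04} treats quasi-coherent modules and quasi-compact morphisms of schemes. We know of no earlier characterisation for ringed spaces. Our main result, Theorem~\ref{thm:ringed}, provides one for all morphisms of \(\RS\). When the stalks of \(\cO_B\) are local rings it reads as follows:
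\begin{center}
  \emph{\(f\colon A\to B\) is effective for descent in \(\RS\) if and only if every 2-chain in \(B\) lifts\\ to a 2-chain in \(A\) which starts at points \(a\) where \(\cO_{B,f(a)}\to\cO_{A,a}\) is pure.}
\end{center}
This happens precisely when all sheaves of modules, quasi-coherent or not, descend along every pullback of \(f\). No finiteness, flatness or separation hypothesis is needed. The two classical theorems are used in the proof.

In Section~\ref{sec:category} we introduce \(\TopX\) for \(X\) the dual of a locally finitely presentable category, and split descent in it into descent of spaces and descent of sheaves.

Section~\ref{sec:descent} contains the characterisation of effective descent in this generality (Theorem~\ref{thm:general}). Descent of sheaves amounts to three conditions, on points, on 1-chains and on 2-chains. The last one is vacuous for ordered bases. The method of \cite{CP25,CHP26}, a comparison with the category \(\Fam(X)\) of families, is not available, because \(\TopX\to\Fam(X)\) need not even preserve descent morphisms. Instead we rebuild a sheaf from its stalks, one ultrafilter at a time. The idea of describing a sheaf by its stalks and by maps into their ultraproducts is taken from \cite{Lur18,Saa25}.

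In Section~\ref{sec:ringed} we prove that, for rings, the condition on 2-chains implies the other two. The argument uses the local nature of purity and the fact, proved there, that sheaves descend along Hakim's spectrum of a ringed space.

Finally, in Section~\ref{sec:cat} we show that conditions of the same three kinds characterise effective descent in \(\CatX\).

\section{The category \(\TopX\)}
\label{sec:category}

Let \(\bT\) be a small category with finite limits. A \emph{model} is a functor \(\bT\to\Set\) preserving finite limits. Up to equivalence, the categories of models are the locally finitely presentable categories \cite{AR94}.
\begin{center}
  \emph{In Sections~\ref{sec:category} and~\ref{sec:descent}, \(X\) is the dual of the category of models of \(\bT\).}
\end{center}
An \emph{element of sort \(t\)} of a model \(M\) is an element of \(M(t)\). Limits and filtered colimits of models are computed sort by sort. An \emph{\(R\)-algebra} is a model \(M\) with a morphism \(R\to M\), and pushouts are written \(S\otimes_RM\). We denote by \(R[t]\) the free \(R\)-algebra on one element \(\xi\) of sort \(t\). Thus \(S\otimes_RR[t]=S[t]\), and no proper subalgebra of \(R[t]\) contains \(\xi\).

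An object of \(\TopX\) is a space \(A\) with a sheaf of models \(\cO_A\), whose stalk at \(a\) we write \(\cO_a\). A morphism is a continuous map \(f\colon A\to B\) with a morphism \(f^{-1}\cO_B\to\cO_A\). These are the modelled spaces of \cite{Cos79}.

\begin{examples}\label{ex:bases}
  \begin{enumerate}
  \item If the models are the commutative unital rings, the zero ring included, then \(\TopX=\RS\).
  \item If \(\bT\) is a \(\wedge\)-semilattice, then \(X\) is the lattice of filters of \(\bT\) under reverse inclusion. A sheaf of models is a continuous map into \(X\) with its lower Scott topology, and \(\TopX\) is the category studied in \cite{CHP26}. All op-algebraic lattices arise in this way.
  \end{enumerate}
\end{examples}

Inverse image functors preserve pushouts of sheaves of models, being left adjoints. Hence \(\TopX\) has pullbacks: \(A\times_BC\) is the pullback of spaces, with the pushout of the inverse images of the structure sheaves. Its stalk at a point \((a,c)\) over \(b\) is \(\cO_a\otimes_{\cO_b}\cO_c\).

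Let \(f\colon A\to B\) be a morphism of \(\TopX\). Given a continuous map \(C\to B\), we equip \(C\) with the inverse image of \(\cO_B\) and denote the pullback of \(f\) by \(f_C\colon A_C\to C\). For a point \(b\) this gives the \emph{fibre} \(f_b\colon A_b\to\{b\}\). If \(m\) is an element of an \(\cO_b\)-algebra \(M\) and \(a\in A_b\), we write \(m|_a\) for its image in \(\cO_a\otimes_{\cO_b}M\).

Let \(\Alg(B)\) be the category of sheaves of \(\cO_B\)-algebras, and put \(f^*M=\cO_A\otimes_{f^{-1}\cO_B}f^{-1}M\). An object of \(\Desc(f)\) is an object \(F\) of \(\Alg(A)\) with an isomorphism \(\theta\colon\pi_1^*F\to\pi_2^*F\) on \(A\times_BA\) satisfying the cocycle condition. The functor \(f^*\) lifts to the comparison functor
\[
  K_f\colon\Alg(B)\longrightarrow\Desc(f).
\]
In any category with pullbacks the same construction applies to the slice categories. A morphism is a \emph{descent morphism}, respectively \emph{effective for descent}, if the resulting comparison functor is fully faithful, respectively an equivalence. We use the following standard facts \cite{Gir64,JT97,JST04}.

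\begin{proposition}\label{prop:formal}
  In a category with pullbacks, both the class of descent morphisms and the class of effective descent morphisms contain the split epimorphisms and are stable under pullback and composition. Each contains \(f\) whenever it contains a composite \(f\cdot h\).
\end{proposition}

\begin{proposition}\label{prop:split}
  A morphism \(f\colon A\to B\) is effective for descent in \(\TopX\) if and only if it is effective for descent in \(\Top\) and \(K_{f_C}\) is an equivalence for every continuous map \(C\to B\). The same holds for descent morphisms, with ``fully faithful'' in place of ``an equivalence''.
\end{proposition}
\begin{proof}
  An object of \(\TopX\) over \(B\) is a pair \((C,M)\), where \(C\) is a space over \(B\) and \(M\in\Alg(C)\). A morphism \((C,M)\to(C',M')\) is a map \(h\colon C\to C'\) over \(B\) with a morphism \(h^{-1}M'\to M\) in \(\Alg(C)\). A descent datum for \(f\) in \(\TopX\) has an underlying descent datum in \(\Top\). If the latter is the canonical one on \(A_C\), then the remaining structure is an object \(F\) of \(\Desc(f_C)\), because \(A\times_BA\times_BC=A_C\times_CA_C\). A morphism \((A_C,F)\to(A_{C'},F')\) of such data lying over \(1\times h\) is a morphism \((1\times h)^{-1}F'\to F\) in \(\Desc(f_C)\). Moreover, \((1\times h)^{-1}K_{f_{C'}}\cong K_{f_C}h^{-1}\). This proves both equivalences under the assumption that \(f\) has the relevant property in \(\Top\).

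  That assumption is necessary. Indeed, equipping a space over an object of \(\TopX\) with the inverse image of the structure sheaf commutes with pullback, and so does forgetting the sheaf. Therefore the comparison functor of \(f\) in \(\Top\) is, up to isomorphism, a retract of its comparison functor in \(\TopX\). Fully faithful functors and equivalences are closed under retracts.
\end{proof}

Preservation results like the one in the last paragraph are studied systematically in \cite{NP24}.

We shall construct sheaves from their stalks by means of Godement's discontinuous sections \cite{God58}. The following notion plays the role that pseudotopological spaces play in \cite{RT94}.

A \emph{family} \(M\) on an object \(B\) consists of an \(\cO_b\)-algebra \(M_b\) for each \(b\in B\). A \emph{selection} on \(S\subseteq B\) is an element \(\mu\) of \(\prod_{b\in S}M_b\). The germs at \(b\) of selections on neighbourhoods of \(b\) form an \(\cO_b\)-algebra \(G_bM\). A \emph{prebundle} is a family \(M\) together with, for each \(b\), a morphism of \(\cO_b\)-algebras
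\[
  \varepsilon_b\colon M_b\longrightarrow G_bM
\]
which is right inverse to evaluation at \(b\). A selection \(\mu\) defined near \(b\) is \emph{continuous at \(b\)} if its germ is \(\varepsilon_b(\mu_b)\). A \emph{section} is a selection on an open set which is continuous at every point of that set. A morphism of prebundles is a family of algebra morphisms preserving continuity at each point. The stalks of a sheaf form a prebundle in the evident way.

\begin{lemma}\label{lem:prebundle}
  The category \(\Alg(B)\) is equivalent to the category of those prebundles in which every element of every \(M_b\) is the value of a section. Where \(M_b=\cO_b[t]\), it suffices to check this for \(\xi\). In such a prebundle, a selection which is continuous at \(b\) is continuous near \(b\).
\end{lemma}
\begin{proof}
  The sections of any prebundle over an open set are defined by an equaliser of algebra morphisms, and continuity is a local property. So they form a sheaf of \(\cO_B\)-algebras. Two selections which are continuous at \(b\) and have the same value there have the same germ. Hence the stalk of this sheaf at \(b\) is the subalgebra of \(M_b\) formed by the values of sections. All the claims follow.
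\end{proof}

We call these prebundles sheaves. Let \(f\colon A\to B\) be a morphism and \(M\) a family on \(B\). We put \((f^*M)_a=\cO_a\otimes_{\cO_{f(a)}}M_{f(a)}\), and \((f^*\mu)_a=\mu_{f(a)}|_a\) for a selection \(\mu\). If \(M\) is a prebundle, the universal property of pushouts gives a unique prebundle structure on \(f^*M\) such that \(f^*\mu\) is continuous at \(a\) whenever \(\mu\) is continuous at \(f(a)\). By uniqueness, this construction respects composition and extends the pullback of sheaves.

\begin{remark}\label{rem:normal}
  Let \(M\) be a family on \(B\). A \emph{datum over \(M\)} is a sheaf structure \(F\) on the family \(f^*M\) which restricts to the sheaf \(f_b^*M_b\) on each fibre and satisfies \(\pi_1^*F=\pi_2^*F\). It is an object of \(\Desc(f)\), with \(\theta\) the identity on stalks. For instance, if \(M\) is a prebundle and \(f^*M\) is a sheaf, then \(f^*M\) is a datum over \(M\). Restriction to the fibres shows the following.
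  \begin{enumerate}
  \item If all \(K_{f_b}\) are fully faithful, then a morphism between data over \(M\) and \(M'\) is induced by a unique family of algebra morphisms \(M_b\to M'_b\). Consequently a datum over \(M\) lies in the essential image of \(K_f\) exactly when it is the pullback of a sheaf structure on \(M\).
  \item If all \(K_{f_b}\) are equivalences, then every object of \(\Desc(f)\) is isomorphic to a datum over some family.
  \end{enumerate}
\end{remark}

\section{Descent}
\label{sec:descent}

We fix a morphism \(f\colon A\to B\) of \(\TopX\). A \emph{1-chain} \(b_i\leadsto b\) in \(B\) is a family of points \((b_i)_{i\in I}\), an ultrafilter \(\fu\) on \(I\), and a point \(b\) each of whose neighbourhoods contains \(b_i\) for almost all \(i\). Here and below, ``almost all'' refers to the given ultrafilter. A \emph{2-chain} \(b_{ij}\leadsto b_i\leadsto b\) is a 1-chain \(b_i\leadsto b\) together with, for each \(i\), a 1-chain \(b_{ij}\leadsto b_i\), indexed by a set \(J_i\) with an ultrafilter \(\fu_i\).

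For a 1-chain and subsets \(Z_i\subseteq A_{b_i}\) we put
\[
  \lim\nolimits_i Z_i=\{a\in A_b\mid\text{each neighbourhood of \(a\) in \(A\) meets \(Z_i\) for almost all \(i\)}\}.
\]
The 1-chain \emph{lifts through} \((Z_i)\) if this set is non-empty. A 2-chain \emph{lifts through} subsets \(Z_{ij}\subseteq A_{b_{ij}}\) if \(\lim_i\lim_jZ_{ij}\neq\varnothing\). In this language the results for spaces take the following form.

\begin{theorem}[\cite{DK70,RT94}]\label{thm:RT}
  A continuous map is a descent morphism in \(\Top\) if and only if every 1-chain lifts through the fibres \(A_{b_i}\). It is effective for descent if and only if every 2-chain lifts through the fibres \(A_{b_{ij}}\).
\end{theorem}

A \emph{support} over \(b\) is a set of the form
\[
  \{a\in A_b\mid m|_a\neq n|_a\},
\]
where \(m\) and \(n\) are distinct elements, of the same sort, of some \(\cO_b\)-algebra.

Next, consider a 1-chain \(b_i\leadsto b\), \(\cO_{b_i}\)-algebras \(M_i\) and a sort \(t\). A \emph{matching system} consists of open sets \(V_k\subseteq A\) covering \(A_b\) and, for each \(k\) and almost all \(i\), a section \(s_i^k\) of sort \(t\) of \(f_{b_i}^*M_i\) over \(V_k\cap A_{b_i}\), subject to the following requirement. Any \(a\in V_k\cap A_b\) and \(a'\in V_l\cap A_b\) have neighbourhoods \(V\subseteq V_k\) and \(V'\subseteq V_l\) such that, for almost all \(i\),
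\begin{equation}\label{eq:match}
  s_i^k(x)=s_i^l(x')\ \text{ in }\ \cO_x\otimes\cO_{x'}\otimes M_i
  \qquad\text{for all } x\in V\cap A_{b_i},\ x'\in V'\cap A_{b_i},
\end{equation}
with pushouts taken over \(\cO_{b_i}\). Taking \(a=a'\) and \(x=x'\), and applying the codiagonal of \(\cO_x\), we obtain:
\begin{equation}\label{eq:diagonal}
  \text{each \(a\in V_k\cap V_l\cap A_b\) has a neighbourhood on which \(s_i^k=s_i^l\) for almost all \(i\).}
\end{equation}
A \emph{solution} of the system consists of elements \(m_i\in M_i\), for almost all \(i\), such that each \(a\in V_k\cap A_b\) has a neighbourhood \(V\subseteq V_k\) with the following property: for almost all \(i\), we have \(s_i^k(x)=m_i|_x\) for all \(x\in V\cap A_{b_i}\).

We consider these conditions on \(f\), where \(n\in\{1,2\}\).
\begin{enumerate}[leftmargin=3.5em]
\item[(E)] For every \(b\in B\), the functor \(K_{f_b}\) is an equivalence.
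\item[(G)] Every matching system has a solution.
\item[(S\(_n\))] Every \(n\)-chain lifts through every family of supports.
\end{enumerate}
Constant chains show that (S\(_2\)) implies (S\(_1\)), and that under (S\(_1\)) all supports are non-empty.

\begin{lemma}\label{lem:stable}
  Conditions \textup{(E)} and \textup{(G)} pass from \(f\) to every \(f_C\). Condition \textup{(S\(_n\))} passes to the pullback of \(f\) along any morphism \(C\to B\) of \(\TopX\).
\end{lemma}
\begin{proof}
  A chain \(c_i\leadsto c\) in \(C\) is mapped to a chain \(b_i\leadsto b\) in \(B\), and the fibres over corresponding points are homeomorphic. A basic neighbourhood of \((a,c)\) has the form \(V\times_BN\), and for almost all \(i\) its fibre over \(c_i\) is \(V\cap A_{b_i}\). Thus limits of subsets can be computed in \(A\). After refining the cover by all the basic neighbourhoods contained in its members, a matching system for \(f_C\) is one for \(f\), with the same solutions. The fibres of \(f_C\) are fibres of \(f\). Finally, \(\cO_{(a,c)}\otimes_{\cO_c}M=\cO_a\otimes_{\cO_b}M\) for every \(\cO_c\)-algebra \(M\), so the supports for any pullback of \(f\) are supports for \(f\).
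\end{proof}

\begin{lemma}\label{lem:germ}
  Assume \textup{(S\(_1\))}, and let \(\mu,\nu\) be selections of the same sort of a family on \(B\), defined near \(b\). If \(f^*\mu\) and \(f^*\nu\) have the same germ at every point of \(A_b\), then \(\mu\) and \(\nu\) have the same germ at \(b\).
\end{lemma}
\begin{proof}
  Otherwise there is a 1-chain \(b_i\leadsto b\) with \(\mu_{b_i}\neq\nu_{b_i}\) for all \(i\). Let \(Z_i\) be the corresponding supports. At a point of \(\lim_iZ_i\) the germs of \(f^*\mu\) and \(f^*\nu\) differ.
\end{proof}

To a 1-chain we associate the space \(C=I+\{\infty\}\) in which the points of \(I\) are isolated and the neighbourhoods of \(\infty\) are the sets \(S\cup\{\infty\}\) with \(S\in\fu\). It is mapped continuously to \(B\) by \(i\mapsto b_i\) and \(\infty\mapsto b\).

\begin{proposition}\label{prop:ff}
  The functors \(K_{f_C}\) are all fully faithful if and only if the functors \(K_{f_b}\) are fully faithful and \textup{(S\(_1\))} holds.
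\end{proposition}
\begin{proof}
  Assume the latter conditions. By Lemma~\ref{lem:stable} it suffices to consider \(K_f\). A morphism \(K_fM\to K_fM'\) is induced by a unique family \(\psi_b\colon M_b\to M'_b\). Let \(\mu\) be a section of \(M\) near \(b\), and \(\nu\) a section of \(M'\) with \(\nu_b=\psi_b(\mu_b)\). Then \(f^*(\psi\mu)\) and \(f^*\nu\) are sections with the same values on \(A_b\). By Lemma~\ref{lem:germ}, \(\psi\mu\) is continuous at \(b\). So \(\psi\) is a morphism of sheaves.

  Conversely, let all \(K_{f_C}\) be fully faithful; this includes the \(K_{f_b}\). Suppose that a 1-chain does not lift through the supports given by elements \(m_i\neq n_i\) of algebras \(M_i\). These elements may have different sorts \(t_i\), and we return to this point in the convention stated just after the proof; by that convention they have a common sort \(t\). Let \(C\) be the associated space and put \(M_\infty=\cO_b[t]\). Extend \((m_i)\) and \((n_i)\) to selections \(\mu\) and \(\nu\) with value \(\xi\) at \(\infty\). Declaring \(\varepsilon_\infty(\xi)\) to be the germ of \(\mu\), or of \(\nu\), gives two sheaf structures on \(M\). Since the chain does not lift, \(f_C^*\mu\) and \(f_C^*\nu\) have the same germ at each point over \(\infty\), so the two structures have the same pullback. The identity of this datum comes from a morphism of sheaves, which is the identity on stalks by Remark~\ref{rem:normal}. Hence \(m_i=n_i\) for almost all \(i\), a contradiction.
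\end{proof}

\begin{center}
  \emph{In \textup{(S\(_n\))}, a family of supports always means one defined by elements of a single sort.}
\end{center}
This is how the condition was used in Lemmas~\ref{lem:stable} and~\ref{lem:germ}.

\begin{proposition}\label{prop:necessary}
  If all \(K_{f_C}\) are equivalences, then \(f\) satisfies \textup{(E)}, \textup{(G)} and \textup{(S\(_2\))}.
\end{proposition}
\begin{proof}
  Condition (E) is the case of one-point spaces \(C\), and (S\(_1\)) holds by Proposition~\ref{prop:ff}.

  \emph{Condition} (G). Given a matching system, let \(C\) be the space associated to its 1-chain and put \(M_\infty=\cO_b[t]\). Let \(S_k\in\fu\) be the set of indices for which \(s_i^k\) is defined. On the open set \(V_k\times_B(S_k\cup\{\infty\})\) define a selection \(\sigma^k\) of \(f_C^*M\) by
  \[
    \sigma^k(x,i)=s_i^k(x),\qquad \sigma^k(x,\infty)=\xi.
  \]
  We define a prebundle structure \(F\) on \(f_C^*M\). On the open fibre over \(i\) it is the sheaf \(f_{b_i}^*M_i\). At \((a,\infty)\), with \(a\in V_k\), we let \(\varepsilon(\xi)\) be the germ of \(\sigma^k\), which does not depend on \(k\) by \eqref{eq:diagonal}. Each \(\sigma^k\) is a section, so \(F\) is a sheaf by Lemma~\ref{lem:prebundle}, and it restricts to \(f_b^*M_\infty\) over \(\infty\). Condition \eqref{eq:match} says that \(\pi_1^*\sigma^k\) and \(\pi_2^*\sigma^l\) have the same germ at \((a,a',\infty)\). Thus \(F\) is a datum over \(M\), and is therefore the pullback of a sheaf structure on \(M\). Take a section \(\mu\) of this sheaf with \(\mu_\infty=\xi\). Then \(f_C^*\mu\) and \(\sigma^k\) have the same germ at \((a,\infty)\) for every \(a\in V_k\cap A_b\), so \((\mu_i)\) is a solution.

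  \emph{Condition} (S\(_2\)). Consider a 2-chain and supports \(Z_{ij}\), given by elements \(m_{ij}\neq n_{ij}\) of sort \(t\) of algebras \(M_{ij}\). Put \(Z_i=\lim_jZ_{ij}\) and suppose that \(\lim_iZ_i=\varnothing\). Let
  \[
    C=\{(i,j)\mid i\in I,\ j\in J_i\}+I+\{\infty\}.
  \]
  A set \(U\subseteq C\) is open if \(i\in U\) implies \((i,j)\in U\) for almost all \(j\), and \(\infty\in U\) implies \(i\in U\) for almost all \(i\). The 2-chain defines a continuous map \(C\to B\). Put \(M_i=\cO_{b_i}[t]\) and \(M_\infty=\cO_b[t]\), and extend \((m_{ij})\) and \((n_{ij})\) to selections \(\mu\) and \(\nu\) with value \(\xi\) on \(I+\{\infty\}\). We make \(M\) a prebundle by letting \(\varepsilon_i(\xi)\) be the germ of \(\mu\), and \(\varepsilon_\infty(\xi)\) the germ of \(\nu\). Then \(\nu\) is continuous at \(\infty\) but at no point of \(I\). So \(M\) is not a sheaf.

  However, \(f_C^*M\) is a sheaf. This is clear over the isolated points. Over \(I\), the element \(\xi\) is the value of \(f_C^*\mu\), which is a section over \(C\setminus\{\infty\}\). The selection \(f_C^*\nu\) is continuous everywhere except at the points \((x,i)\) with \(x\in Z_i\). By our supposition, each \((a,\infty)\) has a neighbourhood containing no such point. So \(\xi\) is the value of a section there too.

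  Hence \(f_C^*M=f_C^*M'\) for some sheaf structure \(M'\) on the same family. Lemma~\ref{lem:germ}, applied to \(f_C\) and to representatives of \(\varepsilon_c(m)\) and \(\varepsilon'_c(m)\), gives \(M=M'\). This is a contradiction.
\end{proof}

The converse is the main step.

\begin{proposition}\label{prop:sufficient}
  If \(f\) satisfies \textup{(E)}, \textup{(G)} and \textup{(S\(_2\))}, then all \(K_{f_C}\) are equivalences.
\end{proposition}
\begin{proof}
  By Lemma~\ref{lem:stable}, Proposition~\ref{prop:ff} and Remark~\ref{rem:normal}, it suffices to show that a datum \(F\) over a family \(M\) on \(B\) is the pullback of a sheaf structure on \(M\).

  Let \(m\in M_b\). A \emph{chart} for \(m\) is a section \(s\) of \(F\) on an open set \(V\subseteq A\) such that \(s(x)=m|_x\) for all \(x\in V\cap A_b\). Since \(F\) restricts to \(f_b^*M_b\), the domains of the charts cover \(A_b\). Let \(\fb\) be an ultrafilter on \(B\) converging to \(b\), and \(\mu\) a selection on a member of \(\fb\). We say that \(\mu\) \emph{extends \(m\) along \(\fb\)} if, for every \(a\in A_b\) and every section \(s\) of \(F\) with \(s(a)=m|_a\), there are a neighbourhood \(V\) of \(a\) and \(S\in\fb\) such that
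  \[
    s=f^*\mu\quad\text{on } V\cap f^{-1}(S).
  \]
  It is enough to check this for one \(s\) at each \(a\). The property depends only on the restriction of \(\mu\) to any member of \(\fb\).

  \emph{Step 1: every \(m\in M_b\) has an extension along every ultrafilter \(\fb\) converging to \(b\).}
  Regard \(\fb\) as a 1-chain indexed by the set \(B\), and restrict the charts for \(m\) to the fibres. Let \(s\) and \(s'\) be charts defined at \(a\) and \(a'\) in \(A_b\). Then \(\pi_1^*s\) and \(\pi_2^*s'\) are sections of the sheaf \(\pi_1^*F=\pi_2^*F\) with the same value at \((a,a')\), so they agree near this point. We therefore have a matching system, and a solution of it is an extension.

  \emph{Step 2.}
  Let \(b_i\leadsto b\) be a 1-chain, \(\fb_i\) an ultrafilter converging to \(b_i\), and \(m_i\in M_{b_i}\). Let \(\mu\) be a selection, of the same sort as all \(m_i\), whose domain belongs to every \(\fb_i\). Assume that each \(a\in A_b\) has an open neighbourhood \(V\) carrying a section \(s\) of \(F\) such that, for almost all \(i\),
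  \begin{equation}\label{eq:step}
    \text{\(s\) is a chart for \(m_i\), and \(s=f^*\mu\) on \(V\cap f^{-1}(S_i)\) for some \(S_i\in\fb_i\).}
  \end{equation}
  \emph{Then \(\mu\) extends \(m_i\) along \(\fb_i\) for some \(i\).}

  Suppose not. By Step 1 choose an extension \(\mu^i\) of \(m_i\) along \(\fb_i\). The set \(J_i\) of points where \(\mu\) and \(\mu^i\) are defined and different belongs to \(\fb_i\). With \(b_{ij}=j\) for \(j\in J_i\) we get a 2-chain, and the elements \(\mu_j\neq\mu^i_j\) define supports \(Z_{ij}\). By (S\(_2\)) there is a point \(a\in\lim_i\lim_jZ_{ij}\); take \(V\) and \(s\) for this point. For some \(i\) satisfying \eqref{eq:step}, the set \(V\) contains a point \(x\in\lim_jZ_{ij}\). Since \(s(x)=m_i|_x\), there are a neighbourhood \(V'\subseteq V\) of \(x\) and \(S\in\fb_i\) with \(s=f^*\mu^i\) on \(V'\cap f^{-1}(S)\). Then \(V'\) misses \(Z_{ij}\) for all \(j\in J_i\cap S\cap S_i\), which contradicts the choice of \(x\).

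  \emph{Step 3: for every \(m\in M_b\), some selection on a neighbourhood of \(b\) extends \(m\) along all ultrafilters converging to \(b\).}
  Let \(\mu\) extend \(m\) along \(\fb\), and let \(I\) be the set of members of \(\fb\) contained in the domain of \(\mu\). We claim that, for some \(S\in I\), the selection \(\mu\) extends \(m\) along every ultrafilter which contains \(S\) and converges to \(b\). Otherwise choose a counterexample \(\fb_S\) for each \(S\in I\), and an ultrafilter on \(I\) containing all the sets \(\{S\in I\mid S\subseteq S_0\}\) with \(S_0\in I\). We apply Step 2 with \(b_S=b\) and \(m_S=m\). Each \(a\in A_b\) lies in the domain \(V\) of a chart \(s\) for \(m\) which agrees with \(f^*\mu\) on \(V\cap f^{-1}(S_0)\), for some \(S_0\in I\). Since \(S_0\in\fb_S\) whenever \(S\subseteq S_0\), hypothesis \eqref{eq:step} holds. The conclusion of Step 2 contradicts the choice of the \(\fb_S\), and the claim follows.

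  Thus every ultrafilter \(\fb\) converging to \(b\) contains a set \(S_\fb\) carrying a selection as in the claim. Finitely many of these sets cover an open neighbourhood \(U\) of \(b\), since otherwise their complements and the neighbourhoods of \(b\) would lie in a common ultrafilter. Partition \(U\) into finitely many pieces, each contained in some \(S_\fb\), and use the corresponding selection on each piece. Every ultrafilter converging to \(b\) contains one of the pieces, so the resulting selection is as required.

  \emph{Step 4: the selection \(\mu\) on \(U\) obtained in Step 3 has \(\mu_b=m\), and \(f^*\mu\) is a section of \(F\) over the inverse image of a neighbourhood of \(b\).}
  The principal ultrafilter at \(b\) gives \(\mu_b|_a=m|_a\) for all \(a\in A_b\). As supports are non-empty, \(\mu_b=m\).

  Call \(b'\in U\) \emph{good} if \(\mu\) extends \(\mu_{b'}\) along all ultrafilters converging to \(b'\). Then \(f^*\mu\) is continuous at every point \(a\) over a good point. To see this, let \(s\) be a section with \(s(a)=(f^*\mu)_a\). If the two germs at \(a\) were different, some ultrafilter \(\fa\) converging to \(a\) would contain the set where \(s\neq f^*\mu\), and \(\mu\) would not extend \(\mu_{f(a)}\) along \(f(\fa)\).

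  Since \(b\) is good, Lemma~\ref{lem:prebundle} shows that \(f^*\mu\) is a section on an open set \(W\supseteq A_b\). Suppose that \(b\) lies in the closure of the set of points which are not good. Choose a 1-chain \(b_i\leadsto b\) of such points, and ultrafilters \(\fb_i\) witnessing that they are not good. Hypothesis \eqref{eq:step} holds with \(m_i=\mu_{b_i}\), \(V=W\) and \(s=f^*\mu\), so Step 2 gives a contradiction. Hence all points near \(b\) are good, which proves the assertion.

  \emph{Step 5.}
  For \(U\subseteq B\) open, let \(M'(U)\) consist of the selections \(\mu\) on \(U\) for which \(f^*\mu\) is a section of \(F\). It is defined by a pullback of \(\cO_B(U)\)-algebras, and \(M'\) is a sheaf. Evaluation \(M'_b\to M_b\) is surjective on every sort by Step 4, and injective by Lemma~\ref{lem:germ}. So \(M'\) is a sheaf structure on \(M\). Its sections pull back to sections of \(F\), hence \(f^*M'=F\).
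\end{proof}

Together with Proposition~\ref{prop:split}, the last three propositions give:

\begin{theorem}\label{thm:general}
  Let \(X\) be the dual of a locally finitely presentable category, and let \(f\) be a morphism of \(\TopX\).
  \begin{enumerate}
  \item \(f\) is a descent morphism if and only if it is a descent morphism in \(\Top\), the functors \(K_{f_b}\) are fully faithful, and \textup{(S\(_1\))} holds.
  \item \(f\) is effective for descent if and only if it is effective for descent in \(\Top\) and satisfies \textup{(E)}, \textup{(G)} and \textup{(S\(_2\))}.
  \end{enumerate}
\end{theorem}

\begin{remark}
  For the ordered bases of Examples~\ref{ex:bases}(2), a model has at most one element of each sort. There are then no supports, and (S\(_2\)) is vacuous. This agrees with the criteria of \cite{CHP26}, in which 2-chains occur only through the underlying continuous map. For rings the opposite happens: we show next that (S\(_2\)) implies (E) and (G).
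\end{remark}

\section{Ringed spaces}
\label{sec:ringed}

\begin{center}
  \emph{In this section the models are the commutative unital rings, so that \(\TopX=\RS\).}
\end{center}

A homomorphism \(R\to S\) is \emph{pure} if \(M\to S\otimes_RM\) is injective for every \(R\)-module \(M\).

\begin{theorem}[\cite{Oli70,JT84,Mes00}; see also \cite{AF22}]\label{thm:pure}
  A homomorphism \(R\to S\) is pure if and only if \(S\otimes_R-\) is an equivalence from \(R\)-modules to \(S\)-modules with descent data. In that case the same holds for algebras, and \(M\to S\otimes_RM\rightrightarrows S\otimes_RS\otimes_RM\) is an equaliser for every \(R\)-module \(M\).
\end{theorem}

Let \(f\colon A\to B\) be a morphism of ringed spaces. For \(b\in B\) and a maximal ideal \(\fm\) of \(\cO_b\), we call
\[
  P(b,\fm)=\{a\in A_b\mid(\cO_b)_\fm\to\cO_a\otimes_{\cO_b}(\cO_b)_\fm\text{ is pure}\}
\]
a \emph{pure locus} over \(b\). If \(\cO_b\) is local there is only one, denoted \(P(b)\). It consists of the points \(a\in A_b\) for which \(\cO_b\to\cO_a\) is pure. The test for purity used in the next proof is well known, see \cite[Section~2]{HH95}.

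\begin{lemma}\label{lem:loci}
  Condition \textup{(S\(_n\))} holds if and only if every \(n\)-chain lifts through every family of pure loci.
\end{lemma}
\begin{proof}
  We show that every pure locus is a support defined by ordinary ring elements, and that every support contains a pure locus.

  Put \(R=\cO_b\). Let \(E\) be an injective hull of the \(R_\fm\)-module \(R/\fm\), and \(e\in E\) the image of \(1\). If \(a\in P(b,\fm)\), then \(1\otimes e\neq0\) in \(\cO_a\otimes_RE\). Conversely, assume that \(1\otimes e\neq0\). A non-zero element \(n\) of an \(R_\fm\)-module \(N\) generates a submodule which maps onto \(R/\fm\), so some linear map \(N\to E\) sends \(n\) to \(e\). Hence \(1\otimes n\neq0\), and \(a\in P(b,\fm)\). Therefore \(P(b,\fm)\) is the support defined by the elements \(e\) and \(0\) of the square-zero extension \(R\oplus E\).

  An element of an arbitrary sort of a ring is a finite tuple of ordinary elements satisfying polynomial equations. So every support contains one defined by ordinary elements \(m\neq n\) of an \(R\)-algebra \(M\). The latter contains \(P(b,\fm)\) for any \(\fm\) such that \(m-n\neq0\) in \(M_\fm\).
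\end{proof}

We first treat bases with local stalks.

\begin{lemma}\label{lem:point}
  If \(R\to S\) is pure, then the corresponding morphism of one-point ringed spaces is effective for descent in \(\RS\).
\end{lemma}
\begin{proof}
  We use Theorem~\ref{thm:general}. Condition (E) holds by Theorem~\ref{thm:pure}, and (S\(_2\)) holds because every support is the whole point. In a matching system choose \(k\) with \(V_k\neq\varnothing\). By \eqref{eq:match} and the equaliser in Theorem~\ref{thm:pure}, we have \(s_i^k=1\otimes m_i\) for almost all \(i\). By \eqref{eq:diagonal}, \((m_i)\) is a solution.
\end{proof}

\begin{proposition}\label{prop:local}
  If every stalk of \(\cO_B\) is local or zero, then \textup{(S\(_1\))} implies \textup{(E)} and \textup{(G)}.
\end{proposition}
\begin{proof}
  If \(\cO_b=0\), then all algebras over \(\{b\}\) and over \(A_b\) are zero, and \(K_{f_b}\) is an equivalence. Otherwise there is a point \(a\in P(b)\). The composite \((\{a\},\cO_a)\to A_b\to(\{b\},\cO_b)\) is effective for descent by Lemma~\ref{lem:point}. Hence so is \(f_b\), by Proposition~\ref{prop:formal}, and \(K_{f_b}\) is an equivalence by Proposition~\ref{prop:split}. This proves (E).

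  Consider a matching system. If almost all \(\cO_{b_i}\) are zero, then \(m_i=0\) is a solution. So we may assume that they are all local. We use the following consequence of purity. Let \(x\in P(b_i)\), \(x'\in A_{b_i}\) and \(m\in M_i\). Since \(\cO_{x'}\otimes M_i\to\cO_x\otimes\cO_{x'}\otimes M_i\) is injective,
  \begin{equation}\label{eq:spread}
    \text{if \(u\in\cO_{x'}\otimes M_i\) and \(m|_x\) agree in \(\cO_x\otimes\cO_{x'}\otimes M_i\), then \(u=m|_{x'}\).}
  \end{equation}
  By (S\(_1\)) there is a point \(a\in\lim_iP(b_i)\), say \(a\in V_k\). Choose a neighbourhood \(W\) of \(a\) such that \eqref{eq:match} holds with \(l=k\) and \(V=V'=W\). For almost all \(i\) there is a point \(x_i\in W\cap P(b_i)\), and Theorem~\ref{thm:pure} gives \(m_i\in M_i\) with \(s_i^k(x_i)=m_i|_{x_i}\). By \eqref{eq:spread}, \(s_i^k(x)=m_i|_x\) for all \(x\in W\cap A_{b_i}\).

  Now let \(a'\in V_l\cap A_b\) be arbitrary. Choose neighbourhoods \(V\subseteq W\) of \(a\) and \(V'\) of \(a'\) as in \eqref{eq:match}. For almost all \(i\), the set \(V\) still meets \(P(b_i)\). Then \eqref{eq:spread} gives \(s_i^l(x')=m_i|_{x'}\) for all \(x'\in V'\cap A_{b_i}\). So \((m_i)\) is a solution.
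\end{proof}

A continuous map is \emph{proper} if it is closed and has compact fibres; no separation is required.

\begin{lemma}\label{lem:proper}
  If \(f\) is proper, then every chain lifts through every family of non-empty subsets of the fibres.
\end{lemma}
\begin{proof}
  It suffices to treat 1-chains and to apply the result twice. If \(\lim_iZ_i=\varnothing\), then \(A_b\) is covered by finitely many open sets, each of which misses \(Z_i\) for almost all \(i\). Their union contains the inverse image of a neighbourhood of \(b\). So almost all \(Z_i\) are empty.
\end{proof}

To pass to arbitrary stalks we use the \emph{spectrum} \(g\colon\Sigma\to B\) of the ringed space \(B\) \cite{Hak72,Gil11}. Its points are the pairs \((b,\fp)\) with \(\fp\) a prime ideal of \(\cO_b\). A basis of open sets is given by
\[
  D(h)=\{(b,\fp)\mid b\in U,\ h_b\notin\fp\},\qquad h\in\cO_B(U).
\]
Its structure sheaf is the localisation of \(g^{-1}\cO_B\) with stalks \((\cO_b)_\fp\). The fibre \(\Sigma_b\) is the affine scheme \(\Spec\cO_b\), and \(g_b^*M\) is the quasi-coherent sheaf \(\widetilde M\).

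\begin{proposition}\label{prop:spec}
  The morphism \(g\colon\Sigma\to B\) satisfies \textup{(E)}, \textup{(G)} and \textup{(S\(_2\))}.
\end{proposition}
\begin{proof}
  For a section \(h\) of \(\cO_B\) defined near \(b\), we have the following compactness property.
  \begin{itemize}
  \item[(\(\ast\))] If open subsets of \(\Sigma\) cover \(D(h)\cap\Sigma_b\), then finitely many of them cover \(D(h)\cap g^{-1}(U)\) for some neighbourhood \(U\) of \(b\).
  \end{itemize}
  Indeed, we may assume that the open sets are of the form \(D(h_k)\) with \(h_k\) defined near \(b\). Then there is a finite relation \(h^n=\sum r_kh_k\) in \(\cO_b\), and it holds on a neighbourhood of \(b\).

  \emph{Condition} (S\(_2\)). Taking \(h=1\) in (\(\ast\)) shows that \(g\) is proper. The pure locus \(P(b,\fm)\) contains the point \((b,\fm)\), so Lemmas~\ref{lem:loci} and~\ref{lem:proper} apply.

  \emph{Condition} (G). Consider a matching system. By (\(\ast\)) there are finitely many basic open sets \(D(h_r)\subseteq V_{k_r}\), with \(h_r\) defined near \(b\), which cover \(\Sigma_b\) and almost all \(\Sigma_{b_i}\). By \eqref{eq:diagonal} and (\(\ast\)), for almost all \(i\) the sections \(s_i^{k_r}\) and \(s_i^{k_{r'}}\) agree on the whole of \(D(h_rh_{r'})\cap\Sigma_{b_i}\), for all \(r\) and \(r'\). Their restrictions to the sets \(D(h_r)\) thus glue to a global section of \(\widetilde{M_i}\), that is, to an element \(m_i\in M_i\). By \eqref{eq:diagonal} again, \((m_i)\) is a solution.

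  \emph{Condition} (E). Put \(R=\cO_b\) and \(Y=\Spec R\). The functor \(M\mapsto\widetilde M\) is fully faithful, hence so is \(K_{g_b}\). Let \((F,\theta)\) be an object of \(\Desc(g_b)\), and put \(M=\Gamma(Y,F)\). Note that \(\theta\) lives on the topological product \(Y\times Y\). For \(\fq\in Y\), its restriction to \(Y\times\{\fq\}\) is an isomorphism of sheaves
  \[
    F\otimes_RR_\fq\;\cong\;\cO_Y\otimes_RF_\fq=\widetilde{F_\fq}.
  \]
  As a sheaf of modules, the left-hand side is a filtered colimit of copies of \(F\). On the spectral space \(Y\), global sections commute with filtered colimits \cite[Tag~009F]{Stacks}. We obtain an isomorphism \(\varphi\colon M\otimes_RR_\fq\to F_\fq\) such that
  \[
    \theta_{(\fp,\fq)}(m_\fp\otimes1)=1\otimes\varphi(m\otimes1)
    \qquad\text{for all \(m\in M\) and \(\fp\in Y\).}
  \]
  The pullback of \(\theta\) along the diagonal is the identity. Since \(R_\fq\otimes_RR_\fq=R_\fq\), this means that \(\theta_{(\fq,\fq)}\) is the identity of \(F_\fq\). Hence \(\varphi(m\otimes1)=m_\fq\). So the canonical morphism \(\widetilde M\to F\) is an isomorphism on every stalk, and by the displayed formula it is a morphism of descent data.
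\end{proof}

We say that \(f\) is \emph{effective for modules} if \(f^*\) induces an equivalence from sheaves of \(\cO_B\)-modules to sheaves of \(\cO_A\)-modules with descent data.

\begin{lemma}\label{lem:modules}
  A morphism \(f\) is effective for modules if and only if \(K_f\) is an equivalence.
\end{lemma}
\begin{proof}
  The comparison functor for modules is strong symmetric monoidal. If it is an equivalence, so is the induced functor \(K_f\) between commutative monoids. Conversely, let \(K_f\) be an equivalence. For a module \(F\) with descent data, the square-zero extension \(\cO_A\oplus F\) and its augmentation descend to an augmented \(\cO_B\)-algebra. The augmentation ideal \(M\) of this algebra is a direct summand, so \(f^*M\cong F\) as descent data. Finally, linear maps correspond to augmentation-preserving morphisms of square-zero extensions, and these descend uniquely.
\end{proof}

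\begin{theorem}\label{thm:ringed}
  For a morphism \(f\colon A\to B\) of ringed spaces, these conditions are equivalent.
  \begin{tfae}
  \item \(f\) is effective for descent in \(\RS\).
  \item \(f\) is effective for descent in \(\Top\), and every pullback of \(f\) is effective for modules.
  \item Every 2-chain in \(B\) lifts through the fibres of \(f\), and through every family of pure loci \(P(b_{ij},\fm_{ij})\).
  \end{tfae}
  Moreover, \(f\) is a descent morphism in \(\RS\) if and only if every 1-chain lifts through the fibres and through every family of pure loci.
\end{theorem}
\begin{proof}
  (i)\(\implies\)(ii) follows from Propositions~\ref{prop:formal} and~\ref{prop:split} and Lemma~\ref{lem:modules}. For (ii)\(\implies\)(iii), Theorem~\ref{thm:RT} gives the lifting through the fibres. Lemma~\ref{lem:modules} and Proposition~\ref{prop:necessary} give (S\(_2\)), which is the lifting through pure loci by Lemma~\ref{lem:loci}.

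  (iii)\(\implies\)(i). Let \(B_0\) be the space \(B\) with the zero sheaf, and consider the morphism
  \[
    g^+\colon\Sigma+B_0\longrightarrow B
  \]
  induced by \(g\) and the identity map. It is a split epimorphism in \(\Top\). All algebras over the summand \(B_0\) are zero, so adding this summand does not affect (E), (G) or (S\(_2\)). By Proposition~\ref{prop:spec} and Theorem~\ref{thm:general}, \(g^+\) is effective for descent in \(\RS\). Form the pullback
  \[
    \begin{tikzcd}
      A' \ar{r}{f'}\ar{d}[swap]{\pi} & \Sigma+B_0\ar{d}{g^+}\\
      A \ar{r}[swap]{f} & B.
    \end{tikzcd}
  \]
  By Theorem~\ref{thm:RT} and Proposition~\ref{prop:formal}, \(f'\) is effective for descent in \(\Top\). It satisfies (S\(_2\)) by Lemmas~\ref{lem:loci} and~\ref{lem:stable}. The stalks of its codomain are local or zero, so it satisfies (E) and (G) by Proposition~\ref{prop:local}. Hence \(f'\) is effective for descent in \(\RS\), by Theorem~\ref{thm:general}. By Proposition~\ref{prop:formal}, so is \(g^+\cdot f'=f\cdot\pi\), and therefore so is \(f\).

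  In the last assertion, necessity follows from Theorems~\ref{thm:RT} and~\ref{thm:general}(1) and Lemma~\ref{lem:loci}. For sufficiency we use the same pullback. Now \(f'\) is a descent morphism in \(\Top\) and satisfies (S\(_1\)), hence also (E). By Theorem~\ref{thm:general}(1) it is a descent morphism in \(\RS\), and Proposition~\ref{prop:formal} applies as before.
\end{proof}

\begin{corollary}\label{cor:modules}
  Every pullback of \(f\) is effective for modules if and only if every 2-chain lifts through every family of pure loci. If no stalk of \(\cO_B\) is zero, this holds if and only if \(f\) is effective for descent in \(\RS\).
\end{corollary}
\begin{proof}
  Replacing \(f\) by \(A+B_0\to B\) changes neither the pure loci nor the categories of modules with descent data for the pullbacks of \(f\). It makes \(f\) a split epimorphism in \(\Top\), so Theorem~\ref{thm:ringed} gives the first claim. If no stalk is zero, every fibre contains a pure locus, and lifting through pure loci implies lifting through the fibres.
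\end{proof}

For locally ringed \(B\) this is the statement in the Introduction. From Lemma~\ref{lem:proper} we also obtain:

\begin{corollary}\label{cor:proper}
  Let the underlying map of \(f\) be a proper surjection. Then \(f\) is effective for descent in \(\RS\) if and only if it is a descent morphism, if and only if all its pure loci are non-empty.
\end{corollary}

\begin{examples}
  \begin{enumerate}
  \item Suppose that all the maps \(\cO_{f(a)}\to\cO_a\) are pure, as happens for flat morphisms of locally ringed spaces. Then every pure locus is a fibre, so \(f\) is effective for descent in \(\RS\) exactly when it is so in \(\Top\). Open surjections lift all chains. In particular, a faithfully flat morphism of schemes which is locally of finite presentation is effective for descent in \(\RS\), and all sheaves of modules descend along it.

  \item The condition on 2-chains does not split into a topological and an algebraic condition. Let \(k\) be a field, and let \(B=\{0<1<2\}\) have the down-closed sets as open sets and the constant sheaf \(k[x]/(x^2)\). Let \(A\) be the sum of the three two-element subspaces of \(B\) and of a copy of \(B\) with the constant sheaf \(k\). The canonical morphism \(f\colon A\to B\) is a split epimorphism in \(\Top\). Its pure loci consist of the points of the two-element subspaces, so (S\(_1\)) holds. Thus \(f\) is a descent morphism in \(\RS\), and it satisfies (E) and (G) by Proposition~\ref{prop:local}. But \(0\leadsto1\leadsto2\) does not lift through \(P(0)\), so \(f\) is not effective for descent.

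  \item For a non-zero ring \(R\), the morphism from \(\Spec R\) to the point with stalk \(R\) is effective for descent in \(\RS\), by Corollary~\ref{cor:proper}. Hence a sheaf of modules on \(\Spec R\) is quasi-coherent exactly when it admits descent data for this morphism.

    Take \(R=\bZ\) and \(M=\bigoplus_p\bZ/p\). The elements \(1\in M\otimes\bZ_{(p)}\) and \(0\in M\otimes\mathbb{Q}\) form a compatible family which does not come from \(M\). Applied to the algebra \(\bZ\oplus M\), this shows that the family of stalk maps is not a descent morphism in \(\Fam(\Aff)\). So \(\TopX\to\Fam(X)\) need not preserve descent morphisms, in contrast with the situation of \cite[Section~3]{CHP26}.
  \end{enumerate}
\end{examples}

\begin{remark}
  All pullbacks and descent data above are those of ringed spaces. Schemes and locally ringed spaces have different pullbacks \cite{Gil11}, and we make no claim about descent inside these categories. For example, the faithfully flat cover \(\Spec\bZ_{(p)}+\Spec\bZ[1/p]\to\Spec\bZ\) is not a descent morphism in \(\RS\): the remaining primes converge to \(p\) along any non-principal ultrafilter, and this 1-chain does not lift.
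\end{remark}

\section{The category \(\CatX\)}
\label{sec:cat}

\begin{center}
  \emph{In this section \(X\) is any category with pullbacks.}
\end{center}

An object of \(\CatX\) is a functor \(\alpha\colon A\to X\) with \(A\) small. A morphism \((f,\varphi)\colon(A,\alpha)\to(B,\beta)\) is a functor \(f\) with a natural transformation \(\varphi\colon\alpha\Rightarrow\beta f\). Pullbacks are formed in \(\Cat\) and then objectwise in \(X\). Restricting to the objects of \(A\) defines a functor \(\CatX\to\Fam(X)=\LaxComma{\Set}{X}\). Descent in \(\CatX\) was considered in \cite{CNP24}, and cartesian closedness has recently been characterised in \cite{CN26}.

Consider a family \((x_k\to x)_k\) in \(X\) and a morphism \(x\to w\). We call the family \emph{stably epimorphic over \(w\)} if, for all \(y\to x\) and \(z\to w\), a morphism \(y\to z\) over \(w\) is determined by its restrictions to the objects \(x_k\times_xy\). We call it \emph{stably effective over \(w\)} if, in addition, every family of morphisms \(x_k\times_xy\to z\) over \(w\) which agree on the objects \(x_k\times_xx_l\times_xy\) arises in this way.

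For composable arrows \(u\colon b_0\to b_1\) and \(v\colon b_1\to b_2\) of \(B\), let \(L(u)\) be the set of domains of the arrows of \(A\) over \(u\). Let \(L(u,v)\) be the set of objects at which a composable pair over \((u,v)\) starts. Recall that a functor is effective for descent in \(\Cat\) if and only if it is surjective on composable triples of arrows \cite{JST04}.

\begin{theorem}
  A morphism \((f,\varphi)\colon(A,\alpha)\to(B,\beta)\) is effective for descent in \(\CatX\) if and only if
  \begin{enumerate}
  \item \(f\) is effective for descent in \(\Cat\);
  \item the underlying morphism of families is effective for descent in \(\Fam(X)\);
  \item for every \(u\colon b_0\to b_1\), the family \((\varphi_a)_{a\in L(u)}\) is stably effective over \(\beta b_1\);
  \item for all \(u\colon b_0\to b_1\) and \(v\colon b_1\to b_2\), the family \((\varphi_a)_{a\in L(u,v)}\) is stably epimorphic over \(\beta b_2\).
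  \end{enumerate}
\end{theorem}
\begin{proof}
  The proof of Proposition~\ref{prop:split} applies with restriction of functors in place of inverse image of sheaves. It shows that \((f,\varphi)\) is effective for descent if and only if (1) holds and, for every functor \(g\colon C\to B\), the comparison functor
  \[
    K_{f_C}\colon[C,X]/\beta g\longrightarrow\Desc(f_C)
  \]
  is an equivalence. We assume (1) from now on.

  \emph{Points.} An object of \(\Desc(f_b)\) is a descent datum \((\delta_a,\theta_{a,a'})\) for the family \((\varphi_a)_{f(a)=b}\), together with an action of the arrows \(w\colon a\to a'\) over \(1_b\) for which \(\theta\) is natural. Naturality with respect to \((1_a,w)\) forces \(\delta(w)\) to be induced by the pullback of \(\theta_{a,a'}\) along \(\langle1,\alpha w\rangle\colon\alpha a\to\alpha a\times_{\beta b}\alpha a'\). Conversely, by the cocycle condition, this formula defines such an action. So \(\Desc(f_b)\) is the category of descent data of the family. The argument of Proposition~\ref{prop:split}, applied to \(\LaxComma{\Set}{X}\), now shows that (2) holds exactly when all \(K_{f_b}\) are equivalences. We assume (2) as well.

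  As in Remark~\ref{rem:normal}, an object \(\delta\) of \(\Desc(f_C)\) then has the following description, up to isomorphism. There are objects \(\gamma c\to\beta gc\) such that \(\delta(a,c)=\alpha a\times_{\beta gc}\gamma c\), with \(\theta\) canonical. For \(u\colon c\to c'\) and \(w\colon a\to a'\) over \(gu\), the first component of \(\delta(w,u)\) is induced by \(\alpha w\), and the second is a morphism
  \[
    h_{w,u}\colon\alpha a\times_{\beta gc}\gamma c\longrightarrow\gamma c'
  \]
  over \(\beta gc'\), which is the projection when \(u\) is an identity. Naturality of \(\theta\) says that, for fixed \(u\), these morphisms agree on the pairwise pullbacks. In particular, by restriction to the diagonal, \(h_{w,u}\) depends only on \(u\) and on \(a\in L(gu)\). A morphism of such data is induced by a unique family of morphisms between the objects \(\gamma c\).

  \emph{Sufficiency.} By (3), the \(h_{w,u}\) are the restrictions of a unique morphism \(\gamma u\colon\gamma c\to\gamma c'\), and \(\gamma\) preserves identities. Since \(\delta\) is a functor, \(\gamma(vu)\) and \(\gamma v\cdot\gamma u\) agree on \(\alpha a\times_{\beta gc}\gamma c\) for every \(a\in L(gu,gv)\). They are equal by (4). So \(\gamma\) is a functor and \(\delta=K_{f_C}\gamma\). The family inducing a morphism of descent data is natural by the uniqueness in (3). Hence \(K_{f_C}\) is an equivalence.

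  \emph{Necessity of} (3). Let \(C=\{0<1\}\) be mapped to \(u\), and put \(\gamma0=y\) and \(\gamma1=z\), for given \(y\to\beta b_0\) and \(z\to\beta b_1\). Two morphisms \(y\to z\) with the same restrictions define functors with the same image under \(K_{f_C}\). By full faithfulness, the identities of \(y\) and \(z\) form a natural transformation between them, so the morphisms are equal.

  Next, a compatible family \((h_a)_{a\in L(u)}\) defines \(\delta\) by the description above. For \(w\colon a\to a'\) over \(1_{b_0}\) with \(a'\in L(u)\), pulling back the compatibility along \(\langle1,\alpha w\rangle\) gives \(h_a=h_{a'}\cdot(\alpha w\times1)\). So \(\delta\) is a functor. It lies in the essential image of \(K_{f_C}\), which yields the required morphism \(y\to z\).

  \emph{Necessity of} (4). Let \(y\to\beta b_0\) be given, and let \(h,h'\colon y\to z\) be morphisms over \(\beta b_2\) which agree on \(\alpha a\times_{\beta b_0}y\) for all \(a\in L(u,v)\). Map \(C=\{0<1<2\}\) to \((u,v)\), and put
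  \[
    \gamma0=\gamma1=y,\qquad\gamma2=z,\qquad
    \gamma(0<1)=1_y,\qquad\gamma(1<2)=h,\qquad\gamma(0<2)=h'.
  \]
  The assumption on \(h\) and \(h'\) says that \(\delta=\alpha\times_\beta\gamma\) is a functor on \(A\times_BC\). Thus \(\delta\) is an object of \(\Desc(f_C)\), and it comes from a functor \(\gamma'\) with the same objects as \(\gamma\). By the uniqueness in (3), \(\gamma'\) and \(\gamma\) agree on arrows. Therefore \(\gamma\) is a functor, and \(h=h'\).
\end{proof}

\end{document}
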